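# Superconvergence of doubled order for the div least-squares finite element method on unstructured meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a local postprocessing that doubles the order of the div least-squares finite element method for elliptic problems on *arbitrary* shape-regular meshes. If the energy error has order $p$, then the scalar variable, the flux and, up to logarithms, its divergence are recovered pointwise with order $2p$, apart from the usual pollution term in a negative norm. Each value uses the discrete solution only within distance $O(h)$. The weights are calibrated once, by solving the discrete problem for a fixed number of polynomials. The result also holds for the Galerkin method, where it removes the translation invariance required by the Bramble–Schatz theorem. An example shows that weights determined by the nearby mesh alone cannot achieve this.

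## 1 Introduction

A least-squares finite element method (LSFEM) minimizes the residual of a first-order system over conforming spaces. It leads to symmetric positive definite matrices and is used for elliptic, flow, elasticity and wave problems [5]. Its error is much smaller in negative norms than in the energy norm. Superconvergence theory seeks to extract this accuracy by local postprocessing.

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a Lipschitz polytope with $\partial\Omega=\Gamma_D\cup\Gamma_N$. With $A=-\nabla\cdot\sigma\nabla$, our model problem is
$$Au-cu=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad \sigma\nabla u\cdot\boldsymbol n=0\ \text{ on }\Gamma_N. \tag{1.1}$$
The coefficients $\sigma>0$ and $c=\omega^2\eta$ are smooth on $\overline\Omega$, and (1.1) is assumed uniquely solvable.

We approximate $u$ by Lagrange elements $\mathcal P_m$, and $\boldsymbol q=\sigma\nabla u$ by $\mathcal{RT}_k$ or $\mathcal{BDM}_k$ elements. Put $\ell=k$ for $\mathcal{RT}_k$ and $\ell=k-1$ for $\mathcal{BDM}_k$. The order in the energy norm is
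$$p=\min(m,\ell+1)\ge1 .$$

We first review what is known about postprocessing. Bramble and Schatz (1977) [6] and Thomée (1977) [21] recovered the Galerkin solution and its derivatives with order $2p$ by averaging, on locally translation-invariant meshes. The patch recoveries of Zienkiewicz and Zhu (1992) [26] and Zhang and Naga (2005) [25] superconverge on mildly structured meshes [4, 23].

On general meshes, Wang (2000) [22] and Hoffmann *et al.* (2001) [11] used patches much wider than $h$, with gradient order below $2p$. Smoothing procedures are studied in [4, 16]. Standard Hessian recoveries on such meshes need not converge at all [12].

For the LSFEM, Brandts *et al.* (2006) [7] proved supercloseness, and Ku (2011) [14] proved pointwise estimates. Chen, Yang and Zhang (2025) [9] gave a systematic supercloseness analysis. They observed numerically a gain of one order for the gradient, and left open the superconvergent recovery of $u$ and $\nabla\cdot\boldsymbol q$.

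| Postprocessing | Mesh | Radius of data used | Order for $\nabla u$ |
|---|---|---|---|
| Averaging [6, 21] | translation invariant | $O(h)$ | $2p$ |
| Patch recovery, $p=1$ [23] | mildly structured | $O(h)$ | between $1$ and $2$ |
| Coarse fit of degree $r$ [22] | arbitrary | $\gg h$ | $2pr/(r+p)$ |
| This paper | arbitrary | $O(h)$ | $2p$ |

*Table 1. Interior orders when pollution does not dominate.*

We obtain the full order $2p$ with no mesh structure (Theorems 4.2 and 4.3). For linear elements this gives a second-order gradient and, up to a logarithm, a second-order Hessian. To our knowledge, this was not known for the Galerkin method either.

| Elements | $u_h$ | $\boldsymbol q_h$ | $\nabla\cdot\boldsymbol q_h$ | All three after postprocessing |
|---|---|---|---|---|
| $\mathcal{RT}_k/\mathcal P_{k+1}$ | $k+2$ | $k+1$ | $k+1$ | $2k+2$ |
| $\mathcal{RT}_k/\mathcal P_k$ | $k+1$ | $k+1$ | $k+1$ | $2k$ |
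| $\mathcal{BDM}_k/\mathcal P_k$ | $k+1$ | $k+1$ | $k$ | $2k$ |

*Table 2. The $L^2$ orders of [9] and our interior pointwise orders, omitting logarithms for the divergence.*

The idea is to fit $u_h$ locally by the *discrete solutions of polynomials*, which carry the same mesh-dependent oscillations as $u_h$. Related ideas are Zadunaisky's neighbouring problems [24], the periodic finite element correctors of [3], and the corrected polynomials of homogenization [1]. Our main technical estimate is modelled on Schatz's localized estimates [19] and uses the Nitsche–Schatz cutoff argument [17].

The results for $u$ and $\boldsymbol q$ extend to flat parts of $\Gamma_D$. Points at corners, edges or $\Gamma_N$ are not treated, and we report no numerical experiments.

Section 2 defines the scheme and the postprocessing. Section 3 contains local residual estimates. Section 4 proves the main results by dual arguments. Section 5 gives a counterexample for uncalibrated recoveries.

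### 1.1 Notation

Let $B(y,t)=\{y'\in\Omega:|y'-y|<t\}$. Fix $x_0$ and $0<R\le1/16$, and put $D_j=B(x_0,jR)$ and $D=D_8$. We treat two cases together.

- *Interior case:* $D$ is a full ball. Set $\Gamma=\emptyset$ and $b=1$.
- *Boundary case:* $D$ is a half-ball in $\{x_d>0\}$ with flat part $\Gamma\subset\Gamma_D\cap\{x_d=0\}$. Set $b=x_d$.

A function is *supported in* $B(y,t)$ if it vanishes outside this set and near its spherical boundary. This imposes no condition on $\Gamma$.

With $\kappa=1+c$, define
$$\mathcal A(v_1,v_2)=\big(Av_1-(1+2c)v_1+\kappa v_2,\ \ Av_2-\kappa v_1+v_2\big).$$
We take $R$ so small that $\mathcal A$ and $A-c$ are coercive on $H^1_0(D)$.

The mesh is simplicial and shape regular, and $h$ is the largest diameter of an element meeting $D$. We write $H=Mh$, where $M\ge4$ and $H\le R/100$. For a fixed integer $s\ge p+2$, let
$$\|v\|_{-s}=\sup\{(v,\varphi):\ \varphi\text{ supported in }D,\ \|\varphi\|_s\le1\}.$$
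For integers $\nu$, put
$$\varpi_\nu(y)=(H+|y|)^{-d-\nu},\qquad \Sigma(\nu)=\int_H^1t^{\nu-1}\,dt .$$
Thus $\Sigma(\nu)$ is comparable to $1$, $|\log H|$ or $H^\nu$ when $\nu>0$, $\nu=0$ or $\nu<0$, respectively.

Constants $C$ depend on the mesh only through its shape regularity. They are independent of $M$ until $M$ is fixed in Section 4.3.

## 2 Least-squares finite element methods

On $X=\boldsymbol H_N(\mathrm{div};\Omega)\times H^1_D(\Omega)$, let
$$a(\boldsymbol q,u;\boldsymbol\tau,v)=(\sigma^{-1}\boldsymbol q-\nabla u,\boldsymbol\tau-\sigma\nabla v)+(\nabla\cdot\boldsymbol q+cu,\nabla\cdot\boldsymbol\tau+cv).$$
Integration by parts gives
$$a(\boldsymbol q,u;\boldsymbol\tau,v)=(\sigma^{-1}\boldsymbol q,\boldsymbol\tau)+(\nabla\cdot\boldsymbol q+\kappa u,\nabla\cdot\boldsymbol\tau)+(\sigma\nabla u,\nabla v)+(\kappa\nabla\cdot\boldsymbol q+c^2u,v). \tag{2.1}$$

**Lemma 2.1** ([8]; see also [9,  Section 2]). *The form $a$ is symmetric, bounded and coercive on $X$.*

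Let $X_h=\boldsymbol P_h\times V_h\subset X$ be the finite element space. The LSFEM finds $(\boldsymbol q_h,u_h)\in X_h$ with
$$a(\boldsymbol q_h,u_h;\boldsymbol\tau,v)=-(f,\nabla\cdot\boldsymbol\tau+cv)\qquad\forall(\boldsymbol\tau,v)\in X_h .$$
This is the $a$-orthogonal projection of $(\sigma\nabla u,u)$ onto $X_h$. The *pollution* of an error $E=(\boldsymbol e,e)$ is
$$N(E)=\|e\|_{-s}+\|\nabla\cdot\boldsymbol e\|_{-s}+h^p\|E\|_{X(D)} .$$
We write $N(u)$ when $E=(\boldsymbol q-\boldsymbol q_h,u-u_h)$.

**The postprocessing.** Choose $r\ge p+1$ with $n:=r+\deg b\le3p$, and let $\mathscr P=b\,\mathcal P_r$. Fix a smooth $\chi_0$, supported in $D_3$ and equal to $1$ on $D_2$. Fix $K\in C_c^\infty(\{|z|<1,\ z_d>0\})$ such that
$$K_Hv(x)=\int K(z)\,v(x+Hz)\,dz$$
reproduces polynomials of degree $n$.

1. For $P\in\mathscr P$, let $S_hP\in V_h$ be the scalar part of the LSFEM solution with right-hand side $(A-c)(\chi_0P)$.
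2. For $x\in\overline{D_1}$, let $P_x\in\mathscr P$ minimize the Euclidean norm $|J_x(u_h-S_hP)|$, where
$$J_xv=\Big(H^{(|\beta|-p-1)_+}\,\partial^\beta K_Hv(x)\Big)_{|\beta|\le n}.$$
3. Define the recovered derivatives, with $P_x$ held fixed in the differentiation, by
$$\mathcal D^\beta_hu_h(x)=\partial^\beta K_H\big(u_h+P_x-S_hP_x\big)(x). \tag{2.2}$$

Step 1 requires $\dim\mathscr P$ solves with the original matrix, for example ten when $d=2$ and $r=3$. It does not involve $f$. The value (2.2) is a linear functional of $u_h|_{B(x,Mh)}$. Its stencil therefore has bounded size whenever the mesh is quasi-uniform in $D$.

## 3 Primary error estimates

In this section and in Section 4.1, $E=(\boldsymbol e,e)=W-W_h$. Here $W\in X$ equals $(\sigma\nabla w,w)$ on $D_6$, and $W_h=(\boldsymbol w_h,w_h)$ is its $a$-orthogonal projection.

### 3.1 Projections

Let $I_h$ and $\Pi$ be the canonical interpolants into $V_h$ and $\boldsymbol P_h$. Let $Q$ be the $L^2$ projection onto piecewise polynomials of degree $\ell$. Then $\nabla\cdot\Pi=Q\nabla\cdot$, and for $1\le j\le p$,
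$$
\begin{gathered}
h^{-1}\|v-I_hv\|_{0,T}+\|\nabla(v-I_hv)\|_{0,T}\le Ch^j\|v\|_{j+1,T},\\
\|\boldsymbol\tau-\Pi\boldsymbol\tau\|_{0,T}\le Ch^j\|\boldsymbol\tau\|_{j,T},\qquad \|\varphi-Q\varphi\|_{0,T}\le Ch^j\|\varphi\|_{j,T}.
\end{gathered}\tag{3.1}
$$
If $|\nabla\chi|\le C/H$ and $\xi,\boldsymbol\xi$ are finite element functions, then
$$
\begin{aligned}
\|\nabla I_h(\chi\xi)-\chi\nabla\xi\|_{0,T}&\le C\big(H^{-1}\|\xi\|_{0,T}+M^{-1}\|\nabla\xi\|_{0,T}\big),\\
\|\Pi(\chi\boldsymbol\xi)-\chi\boldsymbol\xi\|_{0,T}&\le CM^{-1}\|\boldsymbol\xi\|_{0,T}.
\end{aligned}\tag{3.2}
$$
To see this, subtract a constant from $\chi$ on $T$, then use $L^\infty$ stability and inverse inequalities.

### 3.2 A potential for the flux error

Put $g=\nabla\cdot\boldsymbol e+\kappa e$. By (2.1),
$$(\sigma^{-1}\boldsymbol e,\boldsymbol\tau)+(g,\nabla\cdot\boldsymbol\tau)=0\qquad\forall\boldsymbol\tau\in\boldsymbol P_h. \tag{3.3}$$
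The next lemma is a potential reconstruction of the kind used in [10]. Let $\omega_T$ be the union of the elements touching $T$.

**Lemma 3.1.** *On the elements meeting $D_5$ there is an $H^1$ function $\tilde g$, zero on $\Gamma$, such that $Q\tilde g=Qg$ and*
$$\|\sigma^{-1}\boldsymbol e-\nabla\tilde g\|_{0,T}\le C\|\sigma^{-1}\boldsymbol e-\nabla\psi\|_{0,\omega_T}$$
*for all $\psi\in H^1(\omega_T)$ vanishing on $\Gamma$.*

*Proof.* For a vertex $i$ with patch $\omega_i$ of diameter $h_i$, let $\psi_i$ minimize $d_i=\|\sigma^{-1}\boldsymbol e-\nabla\psi_i\|_{0,\omega_i}$. If $i\in\Gamma$, require $\psi_i=0$ on the boundary faces containing $i$. Otherwise require $\int_{\omega_i}(\psi_i-g)=0$.

Take a discrete $\boldsymbol\tau$ on $\omega_i$ whose normal trace vanishes on $\partial\omega_i$, except on those boundary faces. Then (3.3) gives
$$(g-\psi_i,\nabla\cdot\boldsymbol\tau)=-(\sigma^{-1}\boldsymbol e-\nabla\psi_i,\boldsymbol\tau).$$
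The local inf-sup condition yields $\|Q(g-\psi_i)\|_{0,\omega_i}\le Ch_id_i$. By Poincaré's inequality, $\|\psi_i-\psi_{i'}\|_{0,T}\le Ch_T(d_i+d_{i'})$ for vertices $i,i'$ of $T$.

With the hat functions $\lambda_i$, the function $\bar\psi=\sum_i\lambda_i\psi_i$ therefore satisfies
$$\|\sigma^{-1}\boldsymbol e-\nabla\bar\psi\|_{0,T}+h_T^{-1}\|Q(g-\bar\psi)\|_{0,T}\le C\sum_{i\in T}d_i .$$
Add to $\bar\psi$ the element bubble times a polynomial of degree $\ell$, chosen so that $Q\tilde g=Qg$. An inverse inequality finishes the proof. ∎

### 3.3 Residual estimates

Define
$$\rho_0(z)=a(E;\boldsymbol0,z),\qquad \boldsymbol\rho=\sigma^{-1}\boldsymbol e-\nabla\tilde g,\qquad \theta=(1-Q)(\kappa e-\tilde g),\qquad\theta_w=-(1-Q)Aw .$$
Then $g=\tilde g+\theta+\theta_w$. For $(\boldsymbol\tau,z)\in X$ supported in $D_5$,
$$a(E;\boldsymbol\tau,z)=\rho_0(z)+(\boldsymbol\rho,\boldsymbol\tau)+(\theta+\theta_w,\nabla\cdot\boldsymbol\tau). \tag{3.4}$$
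In particular, $\rho_0$ and $\boldsymbol\rho$ annihilate discrete test functions supported there.

By (2.1) and $\nabla\cdot\boldsymbol e=g-\kappa e$, the pair $\mathsf v=(e,\tilde g)$ satisfies
$$\langle\mathcal A\mathsf v,\mathsf z\rangle=F(\mathsf z):=\rho_0(z_1)-(\boldsymbol\rho,\sigma\nabla z_2)-(\theta+\theta_w,\kappa z_1+z_2) \tag{3.5}$$
for $\mathsf z\in H_0^1(D_5)^2$. We measure the residual near $y$ by
$$\delta(y)=H^{-d/2}\Big(\sup_{z\in H_0^1(B(y,H))}\frac{\rho_0(z)}{\|\nabla z\|_0}+\|\boldsymbol\rho\|_{0,B(y,H)}+\|\theta\|_{0,B(y,H)}\Big).$$
Lemma 3.1 with $\psi=0$ bounds $\boldsymbol\rho$ and $\nabla\tilde g$ locally by $\boldsymbol e$. Since also $\theta_w=(1-Q)\nabla\cdot\boldsymbol e$, we obtain
$$\|\delta\|_{L^2(D_{4.8})}+\|\theta+\theta_w\|_{0,D_5}\le C\|E\|_{X(D)} . \tag{3.6}$$

**Lemma 3.2.** *Let $z,\boldsymbol\tau,\varphi$ be supported in $D_{4.5}$, with $z=0$ on $\Gamma$. For $1\le j\le p$,*
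$$|\rho_0(z)|+|(\boldsymbol\rho,\boldsymbol\tau)|+|(\theta,\varphi)|\le Ch^jH^{-d/2}\int\delta(y)\big(\|z\|_{j+1}+\|\boldsymbol\tau\|_j+\|\varphi\|_j\big)\,dy,$$
*where the norms are taken over $B(y,2H)$. The same holds for $j=0$ if $H^{-1}\|z\|_0$ is added inside the parentheses.*

*Proof.* Choose $\zeta_y$ supported in $B(y,H)$ with $|\zeta_y|+H|\nabla\zeta_y|\le C$ and $H^{-d}\int\zeta_y\,dy=1$. Inserting this partition of unity proves the case $j=0$, with norms over $B(y,H)$. Apply the same argument to $z-I_hz$, $\boldsymbol\tau-\Pi\boldsymbol\tau$ and $\varphi-Q\varphi$. This leaves the left-hand side unchanged, and (3.1) gives the result. ∎

Now fix $x\in\overline{D_4}$ and put $t(y)=H+|y-x|$. Assume that, for some $\Lambda\ge0$ and some integer $0\le\mu\le2p$,
$$|\partial^\alpha w|\le\Lambda t^\mu\quad(|\alpha|\le p+1),\qquad|\partial^\alpha w|\le\Lambda t^{\mu-1}\quad(|\alpha|=p+2)\qquad\text{on }B(x,R). \tag{3.7}$$

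**Lemma 3.3.** *Let $y\in B(x,R/8)$, $B_j=B(y,jH)$ and*
$$\bar\delta=H^{-d}\int_{B_9}\delta+\Lambda h^pt(y)^\mu .$$
*Then $\mathsf v=\psi+\mathsf v'$ on $B_7$, where $\mathcal A\psi=0$ in $B_6$, $\psi=0$ on $\Gamma$, and*
$$\|\nabla\mathsf v'\|_{0,B_7}+h^{-1}\|\mathsf v'\|_{0,B_7}\le CH^{d/2}\bar\delta. \tag{3.8}$$
*Moreover, for every $\gamma\in(0,1)$,*
$$\delta(y)\le\gamma\bar\delta+C_\gamma\varepsilon,\qquad \varepsilon:=M^{-1}\bar\delta+h^p\big(\Lambda t(y)^\mu+\|\psi\|_{C^{p+1}(B_4)}\big). \tag{3.9}$$

*Proof.* **Decomposition.** Let $\zeta$ be a smooth cutoff at scale $H$, supported in $B_7$ and equal to $1$ on $B_6$. Define $\mathsf v'\in H_0^1(B_7)^2$ by $\langle\mathcal A\mathsf v',\mathsf z\rangle=F(\zeta\mathsf z)$. Then $\psi=\mathsf v-\mathsf v'$ has the stated properties and is smooth in $B_6$ up to $\Gamma$.

By (3.1) and (3.7),
$$H\|\theta_w\|_{0,B_8}\le CH^{d/2}\Lambda h^pt(y)^\mu. \tag{3.10}$$
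Lemma 3.2 with $j=0$ and Poincaré's inequality now bound $\nabla\mathsf v'$.

Next solve $\mathcal A^*\mathsf z=\mathsf v'$ in $H_0^1(B_7)^2$. Since $B_7$ is convex,
$$\|\zeta\mathsf z\|_2+H^{-1}\|\zeta\mathsf z\|_1\le C\|\mathsf v'\|_0 .$$
Apply Lemma 3.2 with $j=1$, together with (3.10) and $Q\theta_w=0$, to $\|\mathsf v'\|_0^2=F(\zeta\mathsf z)$. This proves (3.8).

For the rest of the proof, $B^*\subset B_4$ is the union of the elements meeting $B_3$, and $[\,\cdot\,]=H^{-d/2}\|\cdot\|_{0,B^*}$. Let $\chi\ge0$ be a cutoff supported in $B_3$ and equal to $1$ on $B_2$. Inserting $\mathsf v=\psi+\mathsf v'$ into the definition of $\theta$ gives $[\theta]\le C\varepsilon$.

**Estimate of $\rho_0$.** By (3.5), (3.8) and (3.10),
$$|\rho_0(z)-(\sigma\nabla v_1',\nabla z)|\le CH^{d/2}\varepsilon\|\nabla z\|_0\qquad\forall z\in H_0^1(B^*). \tag{3.11}$$
Put $\xi=I_h(w-\psi_1)-w_h$, so that $v_1'-\xi=(1-I_h)(w-\psi_1)$. Then
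$$[\nabla(v_1'-\xi)]+H^{-1}[\xi]\le C\varepsilon,\qquad[\nabla\xi]\le C(\bar\delta+\varepsilon).$$
Take $z=I_h(\chi\xi)$ in (3.11). We have $\rho_0(z)=0$, and $[\nabla z-\chi\nabla\xi]\le C\varepsilon$ by (3.2). Hence
$$H^{-d}\|\nabla v_1'\|^2_{0,B_2}\le C\varepsilon(\bar\delta+\varepsilon).$$
By (3.11), the squared contribution of $\rho_0$ to $\delta(y)$ obeys the same bound.

**Estimate of $\boldsymbol\rho$.** Put
$$\boldsymbol r=\boldsymbol e-\sigma\nabla\psi_2=\sigma(\boldsymbol\rho+\nabla v_2'),\qquad\boldsymbol\xi=\Pi\big(\sigma\nabla(w-\psi_2)\big)-\boldsymbol w_h .$$
Then $[\boldsymbol r]\le C\bar\delta$ and $[\boldsymbol r-\boldsymbol\xi]\le C\varepsilon$. The second equation of $\mathcal A\psi=0$ gives
$$\nabla\cdot\boldsymbol\xi=Q\nabla\cdot\boldsymbol r=Q(v_2'-\kappa v_1').$$
Thus $\boldsymbol\tau=\Pi(\chi\boldsymbol\xi)$ satisfies $[\nabla\cdot\boldsymbol\tau]\le CH^{-1}(\bar\delta+\varepsilon)$, and
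$$0=(\boldsymbol\rho,\boldsymbol\tau)=(\sigma^{-1}\boldsymbol r,\boldsymbol\tau)+(v_2',\nabla\cdot\boldsymbol\tau).$$
With (3.2) and (3.8), this yields $H^{-d}\|\boldsymbol r\|_{0,B_2}^2\le C\varepsilon(\bar\delta+\varepsilon)$. Lemma 3.1 gives $\|\boldsymbol\rho\|_{0,B_1}\le C\|\boldsymbol r\|_{0,B_2}$.

Altogether $\delta(y)^2\le C\varepsilon(\bar\delta+\varepsilon)$, and Young's inequality proves (3.9). ∎

## 4 Error estimates from dual arguments

### 4.1 Error estimates for $\partial^\beta K_He$

Let $G$ be the Dirichlet Green's matrix of $\mathcal A$ on a smooth domain between $D_6$ and $D$. We use the classical bounds [20]
$$|\partial_{x'}^\beta\partial_{y'}^\alpha G(x',y')|\le C_{\alpha\beta}\,|x'-y'|^{2-d-\max(|\alpha|+|\beta|,1)} . \tag{4.1}$$
In this subsection, convolutions are integrals over $B(x,3R/4)$.

**Lemma 4.1.** *Assume (3.7). Let $y\in\overline{B(x,R/8)}$ and $0\le j\le p+1$. Let $\mathsf z$ be smooth on $B(x,R)$ and zero on $\Gamma$. Suppose that $\mathcal A^*\mathsf z=0$ outside $B(y,6H)$ and*
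$$|\partial^\alpha\mathsf z(y')|\le C_\alpha(H+|y'-y|)^{2-d-j-\max(|\alpha|,1)}\qquad\text{for all }\alpha. \tag{4.2}$$
*Then*
$$|(\mathsf v,\mathcal A^*\mathsf z)|\le C\Big(h^p(\varpi_{p-1+j}*\delta)(y)+\Lambda h^{2p}(\varpi_{p-2+j}*t^{\mu-1})(y)+N(E)\Big).$$

*Proof.* Let $\chi$ be a cutoff supported in $B(x,R/2)$ and equal to $1$ on $B(x,R/4)$. By (3.5),
$$(\mathsf v,\mathcal A^*\mathsf z)=F(\chi\mathsf z)-(\mathsf v,[\mathcal A^*,\chi]\mathsf z).$$
Lemma 3.2, with order $p$, bounds the terms of $F$ not containing $\theta_w$ by the first convolution. In the $\theta_w$ term, apply $1-Q$ to the test function and use (3.1) on both factors. This gives the second convolution.

The commutator is bounded in $H^s$, because it is supported at distance at least $R/8$ from $y$. Finally,
$$\tilde g=\nabla\cdot\boldsymbol e+\kappa e-(\theta+\theta_w),\qquad Q(\theta+\theta_w)=0 .$$
By (3.1) and (3.6), the commutator term is therefore at most $CN(E)$. ∎

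**Theorem 4.1 (Localized estimate).** *There is $M_0$ with the following property. If $M\ge M_0$ and (3.7) holds, then for $0\le\nu\le2p$,*
$$(\varpi_\nu*\delta)(x)\le C\big(\Lambda h^p\Sigma(\mu-\nu)+h^{-p}N(E)\big). \tag{4.3}$$
*For every $\beta$, with $j=\min(|\beta|,p+1)$,*
$$H^{|\beta|-j}|\partial^\beta K_He(x)|\le C\big(\Lambda h^{2p}\Sigma(\mu+1-p-j)+N(E)\big). \tag{4.4}$$

*Proof.* We first bound the function $\psi$ of Lemma 3.3. Let $\zeta$ be a cutoff supported in $B_6$ and equal to $1$ on $B_5$. For $x'\in B_4$ and $|\beta|\le p+1$, let $\mathsf z$ be a row of $(1-\zeta)\partial^\beta_{x'}G(x',\cdot)$.

Green's formula for $\zeta\psi$ shows that the corresponding component of $\partial^\beta\psi(x')$ equals
$$(\psi,\mathcal A^*\mathsf z)=(\mathsf v,\mathcal A^*\mathsf z)-(\mathsf v',\mathcal A^*\mathsf z).$$
By (4.1), condition (4.2) holds with $j=p+1$, and $|\mathcal A^*\mathsf z|\le CH^{-d-p-1}$. Lemma 4.1 and (3.8) give
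$$\|\psi\|_{C^{p+1}(B_4)}\le C\Big(h^p(\varpi_{2p}*\delta)(y)+\Lambda h^{2p}(\varpi_{2p-1}*t^{\mu-1})(y)+N(E)+hH^{-p-1}\bar\delta\Big).$$
Insert this into (3.9), and use $H^{-d}\int_{B_9}\delta\le CH^{2p}(\varpi_{2p}*\delta)(y)$. On $B(x,R/8)$ we obtain
$$\delta\le C\big(\gamma+C_\gamma M^{-1}\big)H^{2p}\,\varpi_{2p}*\delta+C_\gamma h^p\big(\Lambda t^\mu+\Lambda h^{2p}\varpi_{2p-1}*t^{\mu-1}+N(E)\big). \tag{4.5}$$

For $i=0,1$ and $0\le\nu\le2p$,
$$\int\varpi_\nu(y)\,\varpi_{2p-i}(y-y')\,dy\le CH^{-2p}\varpi_{\nu-i}(y'). \tag{4.6}$$
On $\{|y|\ge|y'|/2\}$ this follows from $\varpi_\nu(y)\le C\varpi_\nu(y')$ and $\int\varpi_{2p-i}\le CH^{i-2p}$. On the complement, use
$$\varpi_{2p-i}(y-y')\le C\varpi_{2p-i}(y'),\qquad\varpi_\nu(y)\le(H+|y'|)^{2p-\nu}\varpi_{2p}(y).$$

Let $\mathcal I=(\varpi_\nu*\delta)(x)$, which is finite. By (3.6), the part of this integral outside $B(x,R/8)$ is at most $Ch^{-p}N(E)$. For the remaining part, integrate (4.5) against $\varpi_\nu(\cdot-x)$. Using (4.6) and $\int_{|y|\le1}\varpi_\nu\le CH^{-2p}$, we get
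$$\mathcal I\le C(\gamma+C_\gamma M^{-1})\,\mathcal I+C_\gamma\big(\Lambda h^p\Sigma(\mu-\nu)+h^{-p}N(E)\big).$$
Choosing first $\gamma$ and then $M_0$ proves (4.3).

For (4.4), write $\partial^\beta K_He(x)=(e,\varphi)$ with
$$\varphi=(-1)^{|\beta|}H^{-d-|\beta|}(\partial^\beta K)\big((\cdot-x)/H\big).$$
Let $\mathsf z$ be the Green potential solving $\mathcal A^*\mathsf z=(\varphi,0)$. We claim that
$$|\partial^\alpha\mathsf z|\le Ct^{2-d-|\beta|-\max(|\alpha|,1)} .$$
Outside $B(x,2H)$, move $\partial^\beta$ onto $G$ and use (4.1). On $B(x,4H)$, (4.1) gives $|\mathsf z|+|\nabla\mathsf z|\le CH^{1-d-|\beta|}$. Schauder estimates at scale $H$ then give the higher derivatives on $B(x,2H)$.

Thus $H^{|\beta|-j}\mathsf z$ satisfies (4.2) with $y=x$. Lemma 4.1 and (4.3) with $\nu=p-1+j$ prove (4.4). ∎

### 4.2 Error estimates for the calibration problems

The next lemma shows that the calibration problems suffer no loss from corners, whatever the mesh is outside $D$.

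**Lemma 4.2.** *Let $M_0h\le R/100$. If $w$ is smooth, supported in $D_3$ and zero on $\Gamma$, then*
$$N(w)\le Ch^{2p}\|w\|_{C^{p+2}} .$$

*Proof.* Normalize $\|w\|_{C^{p+2}}=1$. Let $W=(\sigma\nabla w,w)$ and $E=W-W_h$. Lemma 2.1 and (3.1) give $\|E\|_X\le Ch^p$.

Take $\varphi_1,\varphi_2$ supported in $D$ with $\|\varphi_i\|_s\le1$. Define $Z=(\boldsymbol\Phi,\Psi)\in X$ by
$$a(\boldsymbol\tau,v;Z)=(v,\varphi_1)+(\nabla\cdot\boldsymbol\tau,\varphi_2)\qquad\forall(\boldsymbol\tau,v)\in X. \tag{4.7}$$
Then $\|Z\|_X\le C$, and it suffices to show $|a(E;Z)|\le Ch^{2p}$.

By (2.1), the function $Y=\nabla\cdot\boldsymbol\Phi+\kappa\Psi-\varphi_2$ belongs to $H_D^1(\Omega)$, and
$$\boldsymbol\Phi=\sigma\nabla Y,\qquad\mathcal A(\Psi,Y)=(\varphi_1-\kappa\varphi_2,-\varphi_2). \tag{4.8}$$
Local regularity bounds $(\Psi,Y)$ in $H^{p+2}(D_7)$. Let $\chi$ be supported in $D_7$ and equal to $1$ on $D_6$. Orthogonality and (3.1) give $|a(E;\chi Z)|\le Ch^{2p}$.

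Let $E'$ be the projection error of $Z'=(1-\chi)Z$. By symmetry,
$$a(E;Z')=a(E;E')=a(E';W).$$
Since $Z'=0$ on $D_6$, Theorem 4.1 applies to $E'$ with $\Lambda=0$, $M=M_0$ and $N(E')\le C$. Integrating (4.3) with $\nu=2p$ over $x\in D_4$ shows that the residual of $E'$ satisfies
$$\int_{D_{3.5}}\delta\le CH^{2p}h^{-p}\le Ch^p .$$
Now (3.4) and Lemma 3.2 with $j=p$ give $|a(E';W)|\le Ch^{2p}$. ∎

### 4.3 Error estimates for $\partial^\beta u-\mathcal D_h^\beta u_h$

**Theorem 4.2 (Superconvergence on arbitrary meshes).** *There is $M_1$ such that the following holds for every fixed $M\ge M_1$ and every shape-regular mesh with $Mh\le R/100$. The polynomial $P_x$ is unique. If $U=\|u/b\|_{C^{r+1}(D)}$ is finite, then for all $x\in\overline{D_1}$ and $|\beta|\le p+1$,*
$$|\partial^\beta u(x)-\mathcal D_h^\beta u_h(x)|\le C\Big(L_h\,h^{\min(2p,\;r+1-|\beta|)}\,U+N(u)\Big). \tag{4.9}$$
*Here $L_h=|\log h|$ if $r+1-|\beta|=2p$, and $L_h=1$ otherwise.*

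*Proof.* Throughout, $j=\min(|\beta|,p+1)$.

**Stability of the fit.** Put $\mu'=n-p-1\le2p-1$, and let $P\in\mathscr P$. Since $K_HP=P$, Taylor expansion at $x$ shows that $w=\chi_0P$ satisfies (3.7) with exponent $\mu'$ and
$$\Lambda=CH^{-\mu'}|J_xP| .$$
Also $\|w\|_{C^{p+2}}\le C\Lambda$. Theorem 4.1 and Lemma 4.2 give
$$H^{|\beta|-j}|\partial^\beta K_H(P-S_hP)(x)|\le Ch^{2p}H^{-\mu'}\Sigma(\mu'+1-p-j)\,|J_xP|. \tag{4.10}$$
Because $\mu'<2p$,
$$\Sigma(\mu'+1-p-j)\le\Sigma(\mu'-2p)\le CH^{\mu'-2p}.$$
Hence $|J_x(P-S_hP)|\le CM^{-2p}|J_xP|$. For $M\ge M_1$ it follows that
$$|J_xP|\le2|J_xS_hP|\qquad\forall P\in\mathscr P, \tag{4.11}$$
so $P_x$ is unique. From now on, constants may depend on $M$.

**Consistency.** Let $P_0$ be $b$ times the Taylor polynomial of $u/b$ of degree $r$ at $x$. The function $w=u-\chi_0P_0$ satisfies (3.7) with $\mu=r-p$ and $\Lambda=CU$. Its scalar error is
$$e=w-(u_h-S_hP_0),$$
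and $N(w)\le N(u)+Ch^{2p}U$ by Lemma 4.2. Define
$$\Theta_j=Uh^{2p}\,\Sigma(r+1-2p-j)+N(u).$$
This quantity increases with $j$, and for $j=|\beta|$ it is comparable to the right-hand side of (4.9). By (4.4) and Taylor's theorem,
$$H^{|\beta|-j}\big(|\partial^\beta K_He(x)|+|\partial^\beta K_Hw(x)|\big)\le C\Theta_j\qquad(|\beta|\le r+1). \tag{4.12}$$
Put $P'=P_x-P_0$. The vector $J_xS_hP'$ is an orthogonal projection of $J_x(w-e)$. Therefore (4.11) and (4.12) give
$$|J_xP'|\le C\Theta_{p+1}. \tag{4.13}$$

**Conclusion.** Let $|\beta|=j\le p+1$. By (2.2),
$$\partial^\beta u(x)-\mathcal D_h^\beta u_h(x)=\partial^\beta(u-K_Hu)(x)+\partial^\beta K_He(x)-\partial^\beta K_H(P'-S_hP')(x).$$
The first term is at most $CUH^{r+1-j}\le C\Theta_j$. The second is covered by (4.12). By (4.10) and (4.13), the third is at most
$$CH^{2p-\mu'}\Sigma(\mu'+1-p-j)\,\big(Uh^{2p}\Sigma(r-3p)+N(u)\big).$$
The factor multiplying $N(u)$ is bounded. It remains to check that
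$$H^{2p-\mu'}\,\Sigma(r-3p)\,\Sigma(\mu'+1-p-j)\le C\,\Sigma(r+1-2p-j).$$

If $r<3p$, the left-hand side is at most $CH^{r-p-\mu'}\Sigma(\mu'+1-p-j)$. The claim follows from $r-p-\mu'\ge0$ and $H\le t$ in the integral defining $\Sigma$.

If $r=3p$, the left-hand side equals $H|\log H|\,\Sigma(p-j)$. This is bounded for $j\le p$, and is at most $|\log H|=\Sigma(0)$ for $j=p+1$. ∎

**Remark 4.1 (The Galerkin method).** Theorem 4.2 also holds for the Galerkin method with $p=m$ and
$$N=\|e\|_{-s}+h^p\|e\|_{1,D},$$
whenever the Galerkin projection is uniformly bounded in $H^1$. This is so on all meshes if (1.1) is coercive, and on sufficiently fine meshes otherwise. In the proofs, take $\mathcal A=A-c$, $\mathsf v=e$ and $F=\rho_0$, and delete all terms containing $\boldsymbol e$, $\tilde g$, $\boldsymbol\rho$, $\theta$ or $\theta_w$.

**Remark 4.2 (Asymptotic exactness).** Suppose that $N(u)=o(h^p)$. Then the difference between the recovered gradient and $\nabla u_h$ is an asymptotically exact maximum-norm estimator on every element in $D_1$ where the gradient error is at least a fixed multiple of $h^p$.

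### 4.4 Error estimates for $u^*$, $\boldsymbol q^*$ and $\nabla\cdot\boldsymbol q^*$

Define $u^*=\mathcal D_h^0u_h$ and $\boldsymbol q^*=\sigma\,(\mathcal D_h^\beta u_h)_{|\beta|=1}$.

**Theorem 4.3.** *In the interior case of Theorem 4.2, let $r=3p$. Then $\boldsymbol q^*$ is smooth, and*
$$\|u-u^*\|_{L^\infty(D_1)}+\|\boldsymbol q-\boldsymbol q^*\|_{L^\infty(D_1)}\le C\big(h^{2p}U+N(u)\big),$$
$$\|\nabla\cdot(\boldsymbol q-\boldsymbol q^*)\|_{L^\infty(D_1)}\le CL\big(h^{2p}|\log h|\,U+N(u)\big),$$
*where $L=|\log h|$ for $p=1$ and $L=1$ for $p\ge2$.*

*Proof.* The first estimate is (4.9). Here $n=r$, so the fit is a square system, and it is invertible by (4.11). Thus $P_x$ depends smoothly on $x$, and
$$\partial^\beta K_H(u_h-S_hP_x)(x)=0\qquad(|\beta|\le n). \tag{4.14}$$
In particular $\boldsymbol q^*(x)=\sigma\nabla P_x(x)$. With the polynomials $\dot P_i=\partial P_x/\partial x_i$,
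$$\nabla\cdot\boldsymbol q^*(x)=-(AP_x)(x)+\sigma(x)\sum_i\partial_i\dot P_i(x).$$
By (4.9), the first term differs from $\nabla\cdot\boldsymbol q(x)$ by at most $C\Theta_{p+1}$.

Differentiating (4.14) gives
$$\partial^\beta K_HS_h\dot P_i(x)=\partial_i\partial^\beta K_H(u_h-S_hP_x)(x).$$
The right-hand side vanishes for $|\beta|<n$. For $|\beta|=n$, write
$$u_h-S_hP_x=w-e-P'+(P'-S_hP').$$
Then (4.10), (4.12) and (4.13) bound it by $CH^{p-n}\Theta_{p+1}$. By (4.11),
$$|J_x\dot P_i|\le CH^{-1}\Theta_{p+1}.$$
Since $\partial_iK_HS_h\dot P_i(x)=0$, estimate (4.10) with $j=1$ and $\mu'=2p-1$ gives
$$|\partial_i\dot P_i(x)|=|\partial_iK_H(\dot P_i-S_h\dot P_i)(x)|\le C\,\Sigma(p-1)\,\Theta_{p+1}.$$
This proves the second estimate. ∎

It remains to bound the pollution. By (4.7) and orthogonality,
$$N(u)\le C\Big(h^p+\sup_{\varphi_1,\varphi_2}\ \inf_{Z_h\in X_h}\|Z-Z_h\|_X\Big)\,\|(\boldsymbol q-\boldsymbol q_h,u-u_h)\|_X . \tag{4.15}$$
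So $N(u)$ has order $2p$ whenever the primal and dual solutions can be approximated with order $p$. On polygons, the usual corner grading suffices.

**Corollary 4.1.** *Let $\Omega$ be any Lipschitz polygon, $\Gamma_D=\partial\Omega$ and $f\in C^\infty(\overline\Omega)$. Let $\varrho$ denote the distance to the corners. Suppose that the shape-regular mesh satisfies*
$$h_T\le C\bar h\,\big(\max_T\varrho\big)^{1-1/(2p)},$$
*which is possible with $O(\bar h^{-2})$ elements. Take $n=3p$. Then, on every compact subset of $\overline\Omega$ containing no corner and for small $\bar h$,*
$$|u-u^*|+|\boldsymbol q-\boldsymbol q^*|\le C\bar h^{2p}.$$
*For $p=1$, the flux bound in the boundary case has an additional factor $|\log\bar h|$.*

*Proof.* Apply Kondrat'ev's theory [13] to (1.1), and to the equations of (4.8) in turn. It gives $\lambda\in(1/2,1)$ such that
$$|\partial^\alpha v|\le C\varrho^{\lambda-|\alpha|}\qquad\text{for }|\alpha|\le p+2,\quad v\in\{u,\Psi,Y\}.$$
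Use (3.1) elementwise, together with $\nabla\cdot\boldsymbol q=-f-cu$ and $\nabla\cdot\boldsymbol\Phi=Y-\kappa\Psi+\varphi_2$. Away from the corner elements, the squared interpolation errors in $X$ sum to at most
$$C\bar h^{2p}\int_\Omega\varrho^{2\lambda-3}\le C\bar h^{2p}.$$
A corner element has $h_T\le C\bar h^{2p}$ and contributes at most $Ch_T^{2\lambda}\le C\bar h^{2p}$. Hence $N(u)\le C\bar h^{2p}$ by (4.15). Cover the compact set by finitely many sets $D_1$, postprocess on each, and apply Theorem 4.2. ∎

## 5 A test case for uncalibrated recoveries

Our weights depend on the whole mesh through $S_h$. We now show, for linear elements, that some dependence on the mesh outside the stencil is necessary.

Let $\Omega=(-1,1)^2$, $\sigma=1$, $c=0$ and $\Gamma_D=\partial\Omega$. For $1/h\in\mathbb N$, let $\mathcal T_h$ consist of squares of side $h$, all cut along the same diagonal.

Call a gradient recovery $\mathcal G$ at the origin *mesh-local* if it depends on the mesh and on $v\in V_h$ only within $B(0,Mh)$, and if
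$$\mathcal G(v+\pi)=\mathcal Gv+\nabla\pi\quad(\pi\text{ affine}),\qquad|\mathcal Gv-\mathcal Gv'|\le C_0\|\nabla(v-v')\|_{L^\infty(B(0,Mh))}.$$
Here $M$ and $C_0$ are independent of $h$. The recovery may be nonlinear and may use $f$.

**Theorem 5.1.** *Let $u\in C_c^\infty(\Omega)$ satisfy $-\Delta u=1$ near $0$, and let $\mathcal G$ be mesh-local. There are $c_0>0$ and meshes $\mathcal T_h'$, obtained from $\mathcal T_h$ by flipping a bounded number of diagonals, such that the two discrete solutions satisfy*
$$\max\big(|\nabla u(0)-\mathcal Gu_h|,\ |\nabla u(0)-\mathcal Gu_h'|\big)\ge c_0h$$
*for small $h$. This holds for the $\mathcal P_1$ Galerkin method and for the $\mathcal{RT}_0/\mathcal P_1$ LSFEM.*

*Proof.* Consider the Galerkin method first. For an integer $L\ge4M$, flip all diagonals in $[Lh,2Lh]^2$. Both stiffness matrices are the five-point Laplacian.

Each flip changes the loads at the four corners of its square by $\pm h^2/6$, with alternating signs. These changes cancel except at the points $Lh\,a_i$, where
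$$a_i=(1,1),\ (2,2),\ (1,2),\ (2,1),\qquad\text{with signs }\epsilon_i=+,+,-,-$$
up to a common sign.

The lattice fundamental solution at $z\in\mathbb Z^2$ is $-\frac1{2\pi}\log|z|+\text{const}+O(|z|^{-2})$ [15, Theorem 4.4.4]. The signed sum of its four translates is $O(Lh)$ at the boundary nodes. By the discrete maximum principle, for $|z|\le M+2$,
$$(u_h'-u_h)(hz)=\pm\frac{h^2}6\Big(\phi(z/L)+O(L^{-2}+Lh)\Big),\qquad\phi(y)=-\frac1{2\pi}\sum_i\epsilon_i\log|y-a_i| .$$
Here $\nabla\phi(0)=\frac3{40\pi}(1,1)\ne0$. Taylor expansion of $\phi$ and the two properties of $\mathcal G$ give
$$|\mathcal Gu_h'-\mathcal Gu_h|\ge\frac{h\,|\nabla\phi(0)|}{6L}-CC_0h\big(M^2L^{-2}+Lh\big).$$
Fix $L$ large and let $h\to0$. This proves the Galerkin case.

For the LSFEM, let $\xi$ be the difference between $u_h$ and the Galerkin solution on either mesh. By (2.1),
$$(\nabla\xi,\nabla v)=\big((1-Q)\nabla\cdot\boldsymbol q,v\big)+\big(\nabla\cdot(\Pi\boldsymbol q-\boldsymbol q_h),v\big)\qquad\forall v\in V_h .$$
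On convex polygons with smooth $u$, the supercloseness estimate $\|\nabla\cdot(\Pi\boldsymbol q-\boldsymbol q_h)\|_0\le Ch^2$ holds [9, Section 4.2]. The right-hand side is therefore at most $Ch^2\|\nabla v\|_{L^{4/3}}$.

The Ritz projection is $W^{1,4}$-stable on quasi-uniform meshes of convex polygons [18]. Hence $\|\nabla\xi\|_{L^4}\le Ch^2$, and an inverse inequality gives $\|\nabla\xi\|_{L^\infty}\le Ch^{3/2}$. The lower bound thus carries over to the LSFEM. ∎
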